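\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sk}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Skein modules with no categorification of finite rank]{Kauffman bracket skein modules with no categorification of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asaeda, Przytycki and Sikora categorified the Kauffman bracket skein modules of $I$-bundles over surfaces by link homologies of finite rank. We prove that this cannot be done for all closed hyperbolic $3$-manifolds. If $M$ is the zero surgery on a knot whose Alexander polynomial is not monic, then the skein module of $M$ is not finitely generated modulo torsion, and no family of homologies of finite rank categorifies it. This also gives hyperbolic counterexamples to a conjecture of March\'e.

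For infinitely many of these hyperbolic manifolds we show that Khovanov homology has no extension of finite rank which retains Lee's spectral sequence. Finally, we answer the question whether links in a handlebody have a homology independent of the $I$-bundle structure: one of finite rank and non-zero Euler characteristic exists if and only if the genus is at most one.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov \cite{K1} assigned to each link in $\R^3$ bigraded groups of finite total rank whose Euler characteristic is the Jones polynomial. Asaeda, Przytycki and Sikora \cite{APS} did the same in $I$-bundles over surfaces, where the Jones polynomial is replaced by the coefficients of a link in the Kauffman bracket skein module. (We use their gradings, which are due to Viro \cite{V}.) The problem left open by their work is to categorify the skein modules of all $3$-manifolds. There are constructions for $\RP^3$ \cite{Ga}, for connected sums of $I$-bundles \cite{Du}, and for connected sums of copies of $S^1\times S^2$ \cite{Ro,Wi}. The last of these has infinite rank, because of the essential spheres. We know of no earlier obstruction to finite rank for an irreducible manifold. In this paper we show that the problem, posed for groups of finite rank, has a negative answer for infinitely many closed hyperbolic manifolds.

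In Section \ref{s_def} we say what we mean by a Khovanov homology on a $3$-manifold. We ask only for Viro's exact sequence and the usual behavior under adding a trivial circle.

In Section \ref{s_closed} we state two obstructions for the zero surgery $M_K$ on a knot $K$. Both come from the Alexander polynomial of $K$. The first rules out every categorification of finite rank of the skein module of $M_K$. It also concerns March\'e's conjecture (see \cite{DW}) that the skein module of a closed manifold is the sum of a finitely generated free module and a torsion module. Bakshi \cite{Ba} showed that this fails for $\RP^3\#\RP^3$; our counterexamples are hyperbolic. The second obstruction rules out even a single homology of finite rank on $M_K$ which extends Khovanov's and has a spectral sequence like that of Lee \cite{Lee}.

In Section \ref{s_bundle} we answer the question of \cite[Section 10]{APS} on independence of the $I$-bundle structure of a handlebody. The proofs are in Section \ref{s_proofs}.

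These results concern finite rank only. We neither construct nor exclude homologies of infinite rank on closed hyperbolic manifolds whose Euler characteristics are power series. That non-monic Alexander polynomials should lead to such series is suggested by the work of Gukov and Manolescu \cite{GM} and of Park \cite{Pa}.

Two of our tools are borrowed. Evaluating a skein module at almost all roots of unity is a method of Gilmer and Masbaum \cite{GiM}. Recursions for the colored Jones polynomial were derived from the action of the boundary torus by Frohman, Gelca and Lofaro \cite{FGL}, and were combined with the Melvin--Morton expansion by L\^e \cite{Le}.

\section{Skein modules and Khovanov homologies}\label{s_def}

Manifolds are oriented. Links are framed and unoriented, and the empty link $\emptyset$ is allowed. Let $\Lambda=\Z[A^{\pm1}]$. The skein module $\Sk(M)$ is spanned over $\Lambda$ by the isotopy classes of links in $M$, subject to
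$$L_p=AL_0+A^{-1}L_\infty,\qquad L\cup\bigcirc=-(A^2+A^{-2})L.$$
Here $L_0$ and $L_\infty$ are the two smoothings of a crossing $p$ of $L_p$, and $\bigcirc$ is a trivial circle.

\begin{definition}
A \emph{Khovanov homology on $M$} assigns to each isotopy class of links $L\subset M$ vector spaces $H_{ij}(L)$ over a fixed field, for integers $i\equiv j$ mod $2$, so that
\begin{enumerate}
\item every skein triple has a long exact sequence
$$\cdots\to H_{ij}(L_\infty)\to H_{i-1,j-1}(L_p)\to H_{i-2,j-2}(L_0)\to H_{i-2,j}(L_\infty)\to\cdots;$$
\item $H_{ij}(L\cup\bigcirc)\cong H_{i,j+2}(L)\oplus H_{i,j-2}(L)$.
\end{enumerate}
It has \emph{finite rank} if $\bigoplus_{i,j}H_{ij}(L)$ is finite dimensional for each $L$. It \emph{extends Khovanov's homology} if it agrees with the groups of \cite{K1,V} on links contained in a ball.
\end{definition}

For a homology of finite rank, put
$$\chi_H(L)=\sum_{i,j}(-1)^{(j-i)/2}A^j\dim H_{ij}(L).$$
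By (1) and (2) this defines a $\Lambda$-linear map $\chi_H\colon\Sk(M)\to\Lambda$. If $H$ extends Khovanov's homology then $\chi_H(\emptyset)=1$.

Every $\chi_H$ vanishes on torsion. We say that a family of homologies of finite rank \emph{categorifies} $\Sk(M)$ if the maps $\chi_H$ vanish simultaneously on torsion elements only. For an orientable surface $F$, the groups $H_{**s}$ of \cite{APS}, with $s$ varying, form such a family for $F\times I$.

Let $\psi_H(L)\in\Z$ be the value of $\chi_H(L)$ at $A=-1$. It is the Euler characteristic of $H(L)$ for the grading $(3j-i)/2$ mod $2$. We call $H$ \emph{abelian} if $\psi_H(L)$ depends only on the homology classes of the components of $L$.

This condition is the numerical consequence of Lee's deformation, on which the Rasmussen invariant rests. Lee's homology is a sum over the orientations of a link, and births and oriented saddles induce isomorphisms of the summands. Accordingly, we say that $H$ has a \emph{Lee spectral sequence} if there are finite dimensional $\Z/2$-graded spaces $V_\alpha$, $\alpha\in H_1(M;\Z)$, with the following property. For every $L$ there is a spectral sequence with differentials of odd degree from $H(L)$ to
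$$\bigoplus_{o}V_{[L_o]},$$
with the grading shifted by the number of components of $L$. The sum is over all orientations $o$ of $L$. A homology with a Lee spectral sequence is clearly abelian. For $\R^3$ the spectral sequence is that of \cite{Lee}, with $V_0$ one dimensional.

\section{Closed hyperbolic manifolds}\label{s_closed}

Let $K\subset S^3$ be a knot and let $M_K$ be the result of zero surgery on it. Normalize the Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and $\Delta_K(1)=1$. It is \emph{monic} if its top coefficient is $\pm1$.

\begin{theorem}[Proof in Section \ref{p_fg}]\label{t_fg}
If $\Delta_K$ is not monic, then the quotient of $\Sk(M_K)$ by its torsion submodule is not finitely generated.
\end{theorem}

\begin{corollary}\label{c_cat}
If $\Delta_K$ is not monic, then no family of Khovanov homologies of finite rank categorifies $\Sk(M_K)$.
\end{corollary}

\begin{proof}
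By \cite{GJS}, $\Sk(M)\otimes\Q(A)$ is finite dimensional for every closed $M$. Hence, if such a family existed, finitely many of its maps $\chi_H$ would embed $\Sk(M_K)$ modulo torsion into some $\Lambda^d$. Since $\Lambda$ is Noetherian, this contradicts Theorem \ref{t_fg}.
\end{proof}

\begin{theorem}[Proof in Sections \ref{p_ab}--\ref{p_lee}]\label{t_lee}
Assume that $\Delta_K\ne1$ and that no root of $\Delta_K$ is an algebraic integer. Then $\psi_H=0$ for every abelian Khovanov homology $H$ of finite rank on $M_K$. In particular, no such $H$ extends Khovanov's homology.
\end{theorem}

\begin{example}
For $n\ge2$, let $K_n$ be the boundary of a linear plumbing of four unknotted annuli, each with $n$ full twists of the same sign. It is a two-bridge knot of genus two. Its Seifert matrix has $n$ on the diagonal and $1$ just above it, so
$$\Delta_{K_n}=1+3n^2u+n^4u^2,\qquad u=t-2+t^{-1}.$$
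At a root, $n^2u=(-3\pm\sqrt5)/2$. Thus $-4<u<0$ and $|t|=1$. If $t$ were an algebraic integer, so would be $t^{-1}=\bar t$ and $u$. But $u$ has norm $n^{-4}$. Hence both theorems apply to $K_n$.

By the classification of Brittenham and Wu \cite{BW}, zero surgery on a two-bridge knot is hyperbolic unless the knot is a torus knot or has genus one. So the manifolds $M_{K_n}$ are hyperbolic. They are distinguished by their Alexander polynomials.
\end{example}

\begin{corollary}
There are infinitely many closed hyperbolic $3$-manifolds $M$ such that
\begin{enumerate}
\item $\Sk(M)$ is not the sum of a finitely generated module and a torsion module;
\item $\Sk(M)$ has no categorification of finite rank;
\item Khovanov's homology has no extension of finite rank to $M$ with a Lee spectral sequence.
\end{enumerate}
\end{corollary}

We do not know whether the words ``with a Lee spectral sequence'' can be removed from (3).

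\section{Independence of the $I$-bundle structure}\label{s_bundle}

Let $W_g$ be the handlebody of genus $g$. It is shown in \cite[Section 10]{APS} that the groups defined there depend on the chosen $I$-bundle structure of $W_g$, and it is asked whether there are groups which do not. An orientation preserving diffeomorphism of $W_g$ carries one structure to another. We therefore call a Khovanov homology on $W_g$ \emph{intrinsic} if $H_{ij}(f(L))\cong H_{ij}(L)$ for all such diffeomorphisms $f$.

\begin{theorem}[Proof in Sections \ref{p_high} and \ref{p_one}]\label{t_bundle}\
\begin{enumerate}
\item For $g\ge2$, every intrinsic Khovanov homology of finite rank on $W_g$ has $\chi_H=0$. The same holds for every Khovanov homology of finite rank on $\#^g(S^1\times S^2)$.
\item The solid torus $W_1$ has an intrinsic Khovanov homology of finite rank, over a field of characteristic two, which extends Khovanov's homology. Its groups are also invariants of links in $S^1\times S^2$.
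\end{enumerate}
\end{theorem}

The proof of (1) uses only twists along meridian disks. These act trivially on the fundamental group, so an additional grading by homology or homotopy classes does not remove the obstruction. The homology of $S^1\times S^2$ in (2) is abelian, since the fundamental group is. Hence the assumption $\Delta_K\ne1$ in Theorem \ref{t_lee} is needed.

\section{The proofs}\label{s_proofs}

\subsection{Notation and known results}\label{p_not}

Let $X$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda$. Curves on $\partial X$ carry the surface framing, and powers of $\mu$ mean parallel copies. Put
$$s=A^2,\qquad \{a\}=s^a-s^{-a},\qquad [a]=\{a\}/\{1\}.$$
For a variable $x$, put
$$v=x-x^{-1},\qquad \sigma=x+x^{-1},\qquad \nabla=\Delta_K(x^2).$$

Let $e_0=1$, $e_1=z$, $e_{n+1}=ze_n-e_{n-1}$ be the Chebyshev elements of the skein module of a solid torus with core $z$. For $y\in\Sk(X)$ and $a\ge1$, let $\langle y\rangle_a$ be the Kauffman bracket in $S^3$ of $y$ together with $K$, where $K$ has framing zero and color $e_{a-1}$. Then
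$$\langle\emptyset\rangle_a=(-1)^{a-1}[a]J_a,$$
where $J_a$ is the normalized colored Jones polynomial. Each copy of $\mu$ multiplies this by $-s^a-s^{-a}$; see \cite[Chapters 13 and 14]{Li}.

By Habiro's theorem \cite{Ha} there are $c_k\in\Z[s^{\pm2}]$, independent of $a$, such that
\begin{equation}\label{habiro}
J_a=\sum_{k\ge0}c_k\prod_{i=1}^k\bigl(s^{2a}+s^{-2a}-s^{2i}-s^{-2i}\bigr).
\end{equation}
The terms with $k\ge a$ vanish. In terms of this expansion, the Melvin--Morton--Rozansky theorem \cite{BG} reads
\begin{equation}\label{mmr}
\sum_{k\ge0}c_k|_{s=1}\,v^{2k}=\frac1\nabla\quad\text{in }\Z[[v^2]].
\end{equation}

We also need a form of Fatou's lemma.

\begin{lemma}\label{fatou}
Let $\beta_m=\sum_\rho P_\rho(m)\rho^m$ for $m\ge m_0$, where $\rho$ runs over a finite subset of $\C^*$ and the $P_\rho$ are polynomials. If all $\beta_m$ lie in a finitely generated subgroup $\Gamma\subset\C$, then every $\rho$ with $P_\rho\ne0$ is an algebraic integer.
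\end{lemma}

\begin{proof}
The sequence and its forward shifts satisfy one linear recurrence, of order $n$ say, so each is determined by its first $n$ terms. Hence the group which they generate embeds in $\Gamma^n$. The shift operator on this finitely generated group is annihilated by a monic polynomial with integer coefficients. That polynomial vanishes at every $\rho$ with $P_\rho\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{t_fg}}\label{p_fg}

For $m\ge1$, let $T_m\in\Sk(X)$ be the integer polynomial in $\mu$ which takes the value $x^m+x^{-m}$ at $\mu=-\sigma$. We use the same symbol for its image in $\Sk(M_K)$.

Let $p$ be an odd prime and $\xi$ a primitive $p$th root of unity, and set $A=-\xi$. The sum
$$E_p(y)=\frac{\{1\}^2}{p}\sum_{a=1}^{p-1}(-1)^{a-1}[a]\,\langle y\rangle_a$$
is unchanged when a link slides over $K$, by \cite[Chapter 13]{Li}. Thus it defines a $\Lambda$-linear map $E_p\colon\Sk(M_K)\to\Q(\xi)$. A given torsion element is killed by $E_p$ for all large $p$.

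Let $\varepsilon_p$ send a Laurent polynomial in $x$ to the sum of its coefficients at the exponents divisible by $p$. It factors through the quotient by $x^p-1$. Put
$$G(x)=\sum_{k<p}c_k\prod_{i=1}^k\bigl(x^2+x^{-2}-s^{2i}-s^{-2i}\bigr)\in\Z[\xi][x^{\pm1}].$$
By \eqref{habiro}, $J_a=G(s^a)$ for $1\le a<p$. The numbers $s^a$, $0\le a<p$, are the $p$th roots of unity, and $v$ vanishes for $a=0$. Hence
$$E_p(T_m)=\varepsilon_p\bigl(v^2G\,(x^m+x^{-m})\bigr)=2\varepsilon_p(v^2Gx^m)\in\Z[\xi].$$
Reduce modulo $1-\xi$, which sends $A$ to $-1$. In $\F_p[x]/(x^p-1)$ we have $v^p=0$, so $G=\nabla^{-1}$ there by \eqref{mmr}. Therefore
\begin{equation}\label{modp}
E_p(T_m)\equiv2\varepsilon_p(v^2x^m/\nabla)\pmod{1-\xi}.
\end{equation}

We evaluate the right side by residues. Define the algebraic numbers
$$\beta_m=\sum_{\nabla(\rho)=0}\frac1{1-\rho}\Res_{x=\rho}\frac{v^2x^m}{\nabla}\,\frac{dx}x,\qquad m\ge1.$$
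Since $\nabla(\pm1)=1$, the function $v$ does not vanish at any $\rho$. Thus $\beta_m=\sum_\rho P_\rho(m)\rho^m$ with all $P_\rho\ne0$.

Fix $m$. Let $p$ be a large prime which splits completely in the splitting field of $\nabla$, and choose a prime $\mathfrak P$ above it. The roots $\rho$ then reduce to distinct elements of $\F_p\setminus\{0,1\}$. For $f\in\F_p(x)$ regular at $x=1$ we have
$$\varepsilon_p(f)=\Res_{x=1}\frac{f\,dx}{x(x^p-1)}.$$
Indeed, both sides depend only on $f$ modulo $(x-1)^p$, and they agree on $1,x,\dots,x^{p-1}$.

Take $f=v^2x^m/\nabla$. The form above is regular at $0$, because $m\geq1$ and $\nabla$ is not constant. It is regular at $\infty$, because $p$ is large. At a root $\rho\in\F_p$ we have $x^p-1=(\rho-1)+(x-\rho)^p$, and the pole has order less than $p$. The residue theorem now gives
\begin{equation}\label{res}
\varepsilon_p(v^2x^m/\nabla)\equiv\beta_m\pmod{\mathfrak P}.
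\end{equation}

Suppose that $\Sk(M_K)$ modulo torsion is finitely generated. Then the submodule spanned by the $T_m$ is generated by $T_1,\dots,T_d$ for some $d$. So for each $m$ there are $n_i\in\Lambda$ such that $T_m-\sum_{i\le d}n_iT_i$ is torsion. Apply $E_p$. By \eqref{modp} and \eqref{res},
$$\beta_m\equiv\sum_{i\le d}n_i(-1)\,\beta_i$$
modulo infinitely many primes, and hence equality holds.

Thus all $\beta_m$ lie in the group generated by $\beta_1,\dots,\beta_d$. By Lemma \ref{fatou}, all roots of $\nabla$, and so all roots of $\Delta_K$, are algebraic integers. The coefficients of $\Delta_K$ have no common divisor, since $\Delta_K(1)=1$. By Gauss's lemma $\Delta_K$ is monic, a contradiction.\qed

\subsection{Abelian characters}\label{p_ab}

In Sections \ref{p_ab}--\ref{p_lee} skein modules are tensored with $\C$. Let $R=\Sk(X)/(A+1)$, which is a commutative ring under union of links. By \cite{PS}, $R$ is the ring of conjugation invariant functions on the scheme $\Hom(\pi_1X,SL_2(\C))$, with a knot $\gamma$ corresponding to $-\operatorname{tr}\gamma$.

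Restriction to the abelian representations $\mu\mapsto\operatorname{diag}(x,x^{-1})$ gives a surjection
$$\pi\colon R\to\C[\sigma].$$
It sends a knot in the homology class $m$ to $-x^m-x^{-m}$. We also write $\pi(y)$ for $y\in\Sk(X)$. Let $I=\ker\pi$, and let $\m\supset I$ be the maximal ideal of the trivial character.

\begin{lemma}\label{l_ann}\
\begin{enumerate}
\item The ideal $\pi(\Ann I)$ contains a non-zero element $\eta$ whose zeros in $\C^*$ are all zeros of $\nabla$.
\item $I\subset\m^n$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0\in\C^*$ with $\nabla(x_0)\ne0$, and let $\rho_0$ be the corresponding diagonal representation. The tangent space of the representation scheme at $\rho_0$ is
$$Z^1(\pi_1X;\C)\oplus Z^1(\pi_1X;\C_{x_0^2})\oplus Z^1(\pi_1X;\C_{x_0^{-2}}).$$
Each summand has dimension one. For trivial coefficients this holds because $H_1(X)=\Z$. For non-trivial coefficients it holds because $\Delta_K(x_0^{\pm2})\ne0$, so that all cocycles are coboundaries.

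The closed subscheme $\Hom(H_1(X),SL_2)=SL_2$ is smooth of dimension three. Hence it coincides with the whole scheme near $\rho_0$. In other words, the support of its ideal $\mathcal J$ does not contain $\rho_0$. This support is closed and invariant, and the orbit of $\rho_0$ is closed. So some invariant function vanishes on the support and equals $1$ at $\rho_0$. A power $f$ of this function annihilates $\mathcal J$, and in particular $I=R\cap\mathcal J$.

Thus $\pi(\Ann I)$ contains an element not vanishing at $x_0$. A generator $\eta$ of this ideal of $\C[\sigma]$ satisfies (1). For $x_0=1$ we have $1-f\in\m$ and $I=(1-f)^nI$, which gives (2).
\end{proof}

\subsection{Large colors}\label{p_large}

Put $A=-e^{h/2}$, so that $s=e^h$. In this section $t$ is a formal variable and $x=e^t$. A series $F\in\C[[t,h]]$ is determined by the series $F(ah,h)$ for any infinite set of integers $a$. More precisely, its terms of total degree less than $n$ are determined by these series modulo $h^n$.

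\begin{lemma}\label{l_large}
For every $y\in\Sk(X)$ there is a unique $F_y\in\C[[t,h]]$ such that $\langle y\rangle_a=(-1)^{a-1}[a]F_y(ah,h)$ for all $a\ge1$. It satisfies
$$F_y(t,0)=\pi(y)/\nabla.$$
\end{lemma}

\begin{proof}
For polynomials in $\mu$ this follows from \eqref{habiro} and \eqref{mmr}. We reduce the general case to this one modulo $h^n$, for each $n$.

The ideal $\m^n$ is spanned by the products $(\gamma_1+2)\cdots(\gamma_k+2)$ with $k\ge n$, where the $\gamma_i$ are knots. Draw a diagram of $K\cup\gamma_1\cup\dots\cup\gamma_k$. Let $\gamma_i'$ be obtained by changing crossings of $\gamma_i$ with $K$ so that it passes over $K$ everywhere. Then $\gamma_i'$ is null-homotopic in $X$, so it equals $-2$ in $R$. The product is therefore the class of the alternating sum $y'$ of the $2^k$ links obtained by choosing $\gamma_i$ or $\gamma_i'$ for each $i$.

A single crossing change alters a skein by $\pm(A-A^{-1})(L_0-L_\infty)$. The $k$ sets of crossings being changed are disjoint, also after $K$ is cabled. Hence $\langle y'\rangle_a$ is divisible by $h^k$.

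By Lemma \ref{l_ann}(2) we can now write
$$y=y_0+y'+(A+1)y_1,$$
where $y_0$ is the polynomial in $\mu$ with $\pi(y_0)=\pi(y)$, and $\langle y'\rangle_a\equiv0$ mod $h^n$ for all $a$. Repeat this for $y_1$, and so on, $n$ times. We obtain $\tilde y\in\C[A^{\pm1}][\mu]$ with $\pi(\tilde y)=\pi(y)$ and $\langle y\rangle_a\equiv\langle\tilde y\rangle_a$ mod $h^n$ for all $a$. As $[a]$ is a unit of $\C[[h]]$, the series $F_{\tilde y}$ converge to the required $F_y$ as $n\to\infty$.
\end{proof}

Let $\partial=x\frac{d}{dx}=\frac d{dt}$. The next lemma produces torsion elements of $\Sk(M_K)$ with known restrictions to the abelian characters.

\begin{lemma}\label{l_rel}
For every $g\in\C[\sigma]$ there is $r\in\Sk(X)$ such that $(A+1)r$ vanishes in $\Sk(M_K)$ and
$$\pi(r)=\nabla\cdot\bigl(v\,\partial(\eta g)+3\sigma\,\eta g\bigr).$$
\end{lemma}

\begin{proof}
The full twist of the solid torus neighborhood of $K$ multiplies $e_n$ by $(-1)^nA^{n^2+2n}$. Let $\gamma_\pm\subset\partial X$ be the images of $\lambda$ under this twist and its inverse. Since $\lambda\cdot e_n=e_{n+1}+e_{n-1}$, we get
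$$\gamma_\pm\cdot e_{a-1}=-A^{\pm(2a+1)}e_a-A^{\pm(1-2a)}e_{a-2}.$$
Hence the element $B=A^3\gamma_+-A^{-3}\gamma_-$ of the skein algebra of $\partial X$ acts by
\begin{equation}\label{Bact}
B\cdot e_{a-1}=-\{a+2\}\,e_a+\{a-2\}\,e_{a-2}.
\end{equation}

In the exterior of an unknot, $\gamma_\pm$ is the meridian with framing $\pm1$, which equals $-A^{\pm3}\mu$. The solid torus glued to $X$ to form $M_K$ is the mirror image of that exterior. There $\gamma_\pm=-A^{\mp3}\mu$, and so $B=0$. Consequently $By$ vanishes in $\Sk(M_K)$ for every $y\in\Sk(X)$.

Set $Q(t,h)=(e^{t-h}-e^{h-t})(e^t-e^{-t})(e^{t+h}-e^{-t-h})F_y(t,h)$. By \eqref{Bact} and Lemma \ref{l_large},
\begin{equation}\label{diff}
v^2F_{By}(t,h)=Q(t+h,h)-Q(t-h,h)=2h\,\partial\bigl(v^3\pi(y)/\nabla\bigr)+O(h^2).
\end{equation}

Choose $y$ whose class in $R$ lies in $\Ann I$ and satisfies $\pi(y)=\eta\nabla g$. On $R$, the element $B$ acts as multiplication by $\gamma_--\gamma_+$. This belongs to $I$, because both curves have homology class $\pm1$. Thus $By=(A+1)r'$ for some $r'\in\Sk(X)$. Since $A+1=-h/2+O(h^2)$, equation \eqref{diff} gives
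$$\pi(r')/\nabla=-4v^{-2}\partial(v^3\eta g).$$
As $\partial v=\sigma$, the element $r=-r'/4$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{t_lee}}\label{p_lee}

Extend $\chi_H$ and $\psi_H$ linearly over $\C$, and pull them back to $\Sk(X)$. Let $\Phi_m\in\Z$ be minus the value of $\psi_H$ on a knot of homology class $m$. This is well defined because $H$ is abelian, and $\Phi_{-m}=\Phi_m$. Form the two-sided formal series $\Phi=\sum_{m\in\Z}\Phi_mx^m$.

Without changing $\psi_H$, any link can be replaced by a link in a solid torus neighborhood of $\mu$ whose components have the same homology classes. On the skein module of that solid torus at $A=-1$, the map $\pi$ is an isomorphism. It follows that
$$\psi_H(y)=\tfrac12\CT\bigl(\Phi\,\pi(y)\bigr),$$
where $\CT$ denotes the constant term. It suffices to prove that $\Phi=0$.

The elements $r$ of Lemma \ref{l_rel} are torsion in $\Sk(M_K)$. So $\chi_H(r)=0$, and hence $\psi_H(r)=0$. With $Z=\nabla\Phi$, this says that
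$$\CT\bigl(Z\cdot(v\,\partial(\eta g)+3\sigma\eta g)\bigr)=0$$
for all Laurent polynomials $g$ which are symmetric under $x\mapsto x^{-1}$. For antisymmetric $g$ the same equation holds because $Z$ is symmetric. So it holds for all $g$, and integration by parts gives
$$\eta\,Y=0,\qquad\text{where}\quad Y=v\,\partial Z-2\sigma Z.$$

The coefficients $Y_m$ are integers. The equation $\eta Y=0$ is a linear recurrence for them, whose characteristic roots are roots of $\nabla$. By assumption, none of these is an algebraic integer. Lemma \ref{fatou} shows that $Y=0$, that is,
$$(m-3)Z_{m-1}=(m+3)Z_{m+1}\quad\text{for all }m.$$
The case $m=0$, together with $Z_{-1}=Z_1$, gives $Z_1=0$. Then all odd coefficients vanish. The case $m=3$ gives $Z_4=Z_6=\dots=0$, and the case $m=1$ gives $Z_0=-2Z_2$. Therefore
$$\nabla\Phi=Z_2\,v^2.$$

For large $m$, the integers $\Phi_m$ thus satisfy the recurrence with characteristic polynomial $\nabla$. By Lemma \ref{fatou} again they vanish for large $m$, so $\Phi$ is a Laurent polynomial. But $\nabla$ is not a unit, and it has no common root with $v$. Hence $Z_2=0$ and $\Phi=0$.\qed

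\subsection{Proof of Theorem \ref{t_bundle}(1)}\label{p_high}

The first step is a standard argument, which identifies $\chi_H$ with a multiple of the Yang--Mills measure of \cite{BFK}.

Work over $\Q(A)$. Suppose that a link meets a meridian disk in $N$ points. The identity of the Temperley--Lieb algebra on these $N$ strands is a sum of central idempotents $p_k$, one for each number $k$ of through strands. The twist along the disk acts on $p_k$ by $(-1)^kA^{k^2+2k}$. The map $\chi_H$ is invariant under this twist, and $A^{2(k^2+2k)}\ne1$ for $k>0$. So inserting $p_k$ gives the value zero for $k>0$, and inserting $p_0$ does not change the value.

The idempotent $p_0$ is a combination of diagrams which miss the disk. Inserting it at $g$ disks which cut $W_g$ into a ball, we see that $\chi_H(L)\in\Q(A)\cdot\chi_H(\emptyset)$ for all $L$.

Write $W_g=F\times I$, where $F$ is a disk with $g$ bands. Let $y_n\in\Sk(W_g)$ be $\partial F$ with every component colored by $e_n$. This is an integral combination of links. It crosses the disk over the cocore of each band twice. On two strands of color $e_n$, the idempotent $p_0$ is a colored cap and cup divided by $d_n=(-1)^n[n+1]$; see \cite[Chapter 14]{Li}. After $g$ such cuts there remains one trivial circle of color $e_n$, of value $d_n$. Thus
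$$\chi_H(\emptyset)=d_n^{\,g-1}\chi_H(y_n)\quad\text{for all }n.$$
For $g\ge2$, the Laurent polynomial $\chi_H(\emptyset)$ is therefore divisible by every $[n+1]$. It is zero, and so $\chi_H=0$.

Every link in $\#^g(S^1\times S^2)$ can be isotoped into the standard copy of $W_g$. The twist along a meridian disk of $W_g$ is induced by the rotation along a sphere, whose square is isotopic to the identity. The argument above applies to the squares of the twists as well.\qed

\subsection{Proof of Theorem \ref{t_bundle}(2)}\label{p_one}

We combine the description by Rozansky \cite{Ro} of links in $S^1\times S^2$ through Hochschild homology with the twisted trace of Beliakova, Putyra and Wehrli \cite{BPW}.

Let $\Omega_n$ be Khovanov's arc ring on $2n$ points \cite{K2}, with coefficients in $\F_2$ and graded by $j$. The grading is non-negative, and the part of degree zero is spanned by idempotents $1_a$, one for each crossingless matching $a$. In \cite{K2} a framed tangle $T$ with an even number of endpoints on each side receives a bounded complex $\mathcal F(T)$ of graded bimodules, projective on each side. We regrade it by $(i,j)$. Up to homotopy it is an isotopy invariant, and composition of tangles corresponds to tensor product. The complex of a crossing is the cone of the saddle map between its smoothings, and a trivial circle contributes two copies shifted by $j=\pm2$.

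Extend scalars to $\Bbbk=\F_2(\theta)$, where $\theta$ is a variable. For a complex $\mathcal B$ of graded $\Omega_n$-bimodules, let $\Tr\mathcal B$ be its Hochschild complex with one action twisted by the automorphism $f\mapsto\theta^{j(f)}f$. On a graded bimodule, multiplication by $\theta^j$ moves this twist from one side to the other. Hence
\begin{equation}\label{trace}
\Tr(\mathcal B\otimes\mathcal B')\simeq\Tr(\mathcal B'\otimes\mathcal B)
\end{equation}
for complexes of tangles.

Let $L\subset W_1$ be the closure of a tangle $T$. Define $H(L)$ as the homology of $\Tr\mathcal F(T)$ if $T$ has an even number of endpoints on each side, and as zero otherwise. Two tangles have isotopic closures exactly when they are related by isotopies and cyclic permutations of factors. So by \eqref{trace}, $H$ is a Khovanov homology on $W_1$. The case $n=0$ shows that it extends Khovanov's homology.

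\smallskip\emph{Finite rank.}
The twisting automorphism acts as the identity on the twisted Hochschild homology of $\Omega_n$; compare \cite{BPW}. In degree $j$ it acts by $\theta^j$, so this homology lies in degree $j=0$. There only the idempotents contribute. Thus $H$ is finite dimensional on parallel copies of the core. By (2) of the definition it is finite dimensional on all crossingless diagrams, and by (1) on all links.

\smallskip\emph{Twists.}
Let $\tau$ be a framed pure braid on $2n$ strands such that $\tau a$ is isotopic to $a$ for every crossingless matching $a$. We claim that $\mathcal F(\tau)$ is quasi-isomorphic to the bimodule $\Omega_n$.

We may work over $\F_2$. Since $\mathcal F(\tau)1_a\simeq\Omega_n1_a$ for every $a$, the homology of $\mathcal F(\tau)$ lies in one homological degree. It equals $\Omega_n$, with the right action twisted by a graded automorphism $\alpha$ which fixes the idempotents. The ring $\Omega_n$ is generated by the idempotents, the saddles and the dots. A saddle is the only non-zero element of its degree between its two idempotents, so $\alpha$ fixes it. In characteristic two, a dot slides through a crossing up to homotopy. As $\tau$ is pure, the left and right actions of a dot agree on homology, so $\alpha$ fixes the dots too. This proves the claim.

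Let $\tau_k$ be the full twist of a ribbon carrying $k$ strands. The claim applies to $\tau_{2n}$, and shows that $H$ is invariant under the twist along a meridian disk.

The orientation preserving mapping class group of $W_1$ is generated by this twist and by an involution which rotates tangles through the angle $\pi$ in the plane. The involution induces an anti-automorphism of $\Omega_n$ and replaces $\theta$ by $\theta^{-1}$. The substitution $\theta\mapsto\theta^{-1}$ is an automorphism of $\Bbbk$, so the dimensions of the groups $H_{ij}$ do not change. Thus $H$ is intrinsic.

Finally, isotopy in $S^1\times S^2$ is generated by isotopy in $W_1$ and by passing the first strand around the back of a sphere. This inserts the framed braid $\tau_{2n}\cdot(\tau_1\sqcup\tau_{2n-1}^{-1})$ or its inverse. The claim applies to this braid as well: on a crossingless matching, the twist of the last $2n-1$ strands reduces to a framing twist, which cancels $\tau_1$. So $H$ is an invariant of links in $S^1\times S^2$.\qed

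\end{document}
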